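\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sid}{\mathfrak{s}}
\newcommand{\sidr}{\mathfrak{s}^{\mathrm{rad}}}

\title{Random signs determine the Sidon exponent\\ of power-free Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hartman found that random signs produce the same maximal strip of uniform but not absolute convergence as arbitrary Dirichlet series do. For series with a prescribed support, the corresponding question is the problem of comparing $p$-Rider and $p$-Sidon sets. We prove that for every set of square-free integers, and more generally of integers with bounded prime exponents, the critical summability exponent of the coefficients is the same for random and for arbitrary signs. It equals $2\kappa/(\kappa+1)$, where $\kappa$ is a dimension defined by linear algebra. This is a Bohnenblust--Hille inequality with no restriction on the degree.
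\end{abstract}

\section{Introduction}

A Dirichlet series $D=\sum a_n n^{-s}$ may converge uniformly on a larger half-plane than the one on which it converges absolutely. By the work of Bohr and of Bohnenblust and Hille \cite{BoHi}, the two abscissas satisfy
\[
\sup_D\ \sigma_a(D)-\sigma_u(D)=\frac12 .
\]
If only indices with exactly $m$ prime factors are allowed, the supremum is $\frac{m-1}{2m}$. This number comes, through H\"older's inequality, from the optimal exponent in
\begin{equation}\label{BH}
\Big(\sum_n |a_n|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\le C_m\|D\|_\infty ,
\qquad \|D\|_\infty=\sup_{\re s>0}|D(s)| .
\end{equation}
Hartman \cite{Ha} obtained the same widths with uniform convergence replaced by uniform convergence for almost all choices of signs. Carando, Defant and Sevilla-Peris \cite{CDS} showed that the agreement survives for vector-valued Hardy-type series and in the asymptotics of the Sidon constants. All these results concern supports so regular that both quantities can be computed. Here we ask whether random signs find the right exponent in \eqref{BH} for an arbitrary support.

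\paragraph{Sidon and Rider sets.}
Let $\mathfrak p_1<\mathfrak p_2<\dots$ be the primes. We identify $n=\prod\mathfrak p_j^{\alpha_j}$ with the multi-index $\alpha\in\mathbb Z^{(\N)}$, and a Dirichlet polynomial $D=\sum a_nn^{-s}$ with $f(z)=\sum c_\alpha z^\alpha$ on $\T^\N$, where $c_\alpha=a_n$. Then $\|D\|_\infty=\|f\|_\infty$. Given $1\le p\le2$, a set $J\subset\N$ is \emph{$p$-Sidon}, respectively \emph{$p$-Rider}, if there is a constant $C$ such that all Dirichlet polynomials supported on $J$ satisfy
\[
\|(a_n)\|_{\ell_p}\le C\Big\|\sum a_nn^{-s}\Big\|_\infty,
\qquad\text{respectively}\qquad
\|(a_n)\|_{\ell_p}\le C\,\E\Big\|\sum \varepsilon_na_nn^{-s}\Big\|_\infty .
\]
Here the $\varepsilon_n$ are independent random signs, so the last expectation is the norm of the space $\mathcal H_\infty^{\mathrm{rad}}$ of \cite{CDS}. The same definitions are used for subsets of any discrete abelian group. We denote by $\sid(J)$ and $\sidr(J)$ the infima of the admissible $p$. Every $p$-Sidon set is $p$-Rider, and hence
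\[
1\le\sidr(J)\le\sid(J)\le2 .
\]
The \emph{height} of an integer is the largest exponent in its prime factorization. We call $J$ \emph{power-free} if its elements have bounded height. Every set of square-free integers is an example. No bound is imposed on the number of prime factors.

\paragraph{State of the art.}
Rider \cite{Ri} proved that $1$-Rider sets are $1$-Sidon. For $1<p<2$, Rodr\'{\i}guez-Piazza \cite{Ro} characterized $p$-Rider sets arithmetically. Whether they are $p$-Sidon is recorded as an open problem in \cite{LQR,LLQR,Ba17}. The best general positive result known to us is due to Lef\`evre and Rodr\'{\i}guez-Piazza \cite{LeRo}: if $p<4/3$, then a $p$-Rider set is $q$-Sidon for
\begin{equation}\label{LR}
q>\frac{p}{2-p}.
\end{equation}
For $p\ge4/3$ this gives nothing beyond Parseval's identity.

Much more is known when the degree is bounded. Blei \cite{Bl} showed that the Sidon exponent is then determined by the combinatorial dimension of the support; see also \cite{Ba22}. These arguments separate the variables, and their constants depend on the degree. Pellegrino and Teixeira \cite{PeTe} have recently shown that $C_m$ in \eqref{BH} grows at most polynomially, but the exponent in \eqref{BH} still tends to $2$ with $m$.

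\paragraph{Summary.}
Our main result (Theorem~\ref{main}) implies that, for all $1<p<2$,
\begin{equation}\label{goal}
\text{every power-free $p$-Rider set is $q$-Sidon for every } q>p .
\end{equation}
For an arbitrary $p$-Rider set $J\subset\N$ it gives the same inequalities for polynomials of length $x$, up to a factor $(\log\log x)^2$.

The common exponent can be computed. For a finite set $A\subset\N$ let $\rk A$ be the dimension of the linear span of its multi-indices, and put
\[
\dim J=\inf\big\{\kappa\ge1\colon \exists C\ \ |A|\le C(1+\rk A)^\kappa\text{ for all finite }A\subset J\big\}.
\]
Then every power-free set satisfies (Theorem~\ref{exponent})
\begin{equation}\label{formula}
\sid(J)=\sidr(J)=\frac{2\dim J}{\dim J+1},
\end{equation}
where the quotient is read as $2$ if $\dim J=\infty$. This extends Blei's theorem to unbounded degree, and it shows that the Sidon exponent of a union of two power-free sets is the larger of the two exponents.

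The proof replaces the two uses of the degree in the classical argument. In Section~\ref{sec:mom} an entropy argument, valid in every abelian group, takes the place of hypercontractivity. In Section~\ref{sec:euc} we construct a Euclidean structure in which one can differentiate at logarithmic cost.

There are two limits. The Appendix shows that $q>p$ cannot in general be replaced by $q=p$ in \eqref{goal}. Also, we do not know whether the dependence on the height can be removed. In particular, we do not decide whether $\sid=\sidr$ for all sets of powers of a single prime, that is, for subsets of the group $\mathbb Z$.

\section{Moments of polynomials on Rider sets}\label{sec:mom}

Throughout, $1<p<2$ and
\[
k=\frac p{2-p},\qquad\text{so that}\qquad \frac1p=\frac12+\frac1{2k}.
\]
In Sections~\ref{sec:mom}--\ref{sec:main}, the constants $C$, $C_i$ and those implied by $O(\cdot)$ depend only on $p$ and on the Rider set under consideration.

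In this section $\Gamma$ is any discrete abelian group, and polynomials are trigonometric polynomials on its dual group. A subset of $\Gamma$ is \emph{quasi-independent} if its finite subsets have distinct sums. We use the following theorem of Rodr\'{\i}guez-Piazza \cite{Ro}; see also the Gaussian case of the equivalences in \cite[Section~4]{LLQR}.

\begin{theorem}\label{RP}
For $\Lambda\subset\Gamma\setminus\{0\}$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ is $p$-Rider.
\item[(b)] There is $\delta>0$ such that every finite $A\subset\Lambda$ has a quasi-independent subset with at least $\delta|A|^{1/k}$ elements.
\item[(c)] There is $C_0$ such that $\|f\|_u\le C_0\sqrt u\,\|\hat f\|_{\ell_\rho}$ for all $u\ge1$ and all polynomials $f$ with spectrum in $\Lambda$, where $\frac1\rho=1-\frac1{2k}$.
\end{itemize}
\end{theorem}

For a polynomial with $N$ terms, (c) bounds $\|f\|_u/\|f\|_2$ only with the loss of a power of $N$. We show that this estimate improves itself.

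\begin{proposition}\label{moments}
Let $\Lambda\subset\Gamma\setminus\{0\}$ be $p$-Rider. There is $C_1$ such that, for all $N\ge2$ and $u\geq2$, every polynomial $f$ with at most $N$ terms and spectrum in $\Lambda$ satisfies
\[
\|f\|_u\le u^{k/2}e^{C_1\sqrt{\log N}}\|f\|_2 .
\]
\end{proposition}

Links between high moments and additive dimension appear in \cite{BaKa,Blo}. We borrow conditionally independent copies from the entropic Balog--Szemer\'edi--Gowers lemma \cite{Ta}, and the strategy of testing an entropy extremizer against its own modifications from \cite{GGMT}. We write $H$ for Shannon entropy, with natural logarithms.

\begin{proof}
Let $A$ be the union of the spectrum of $f$ and its negative, and put $L=\log(2N)$. Then $L\ge1$ and $|A|\le e^L$. Inequality (c) holds on $A$ with the constant $2C_0$.

By a \emph{relation of length $n$} we mean a random vector $X=(X_1,\dots,X_n)$ in $A^n$ such that $X_1+\dots+X_n$ is constant. Define
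\[
\tau_n=\max\Big\{\frac2nH(X)-H(X_1)\colon X\text{ an exchangeable relation of length }n\Big\}.
\]
The maximum exists by compactness, and $0\le\tau_n\le L$. Permuting the coordinates at random does not decrease entropy. So any relation $X$ of length $n$, with average marginal distribution $\bar\pi$, satisfies
\begin{equation}\label{sym}
\frac2nH(X)\le\tau_n+H(\bar\pi).
\end{equation}
Concatenating independent copies of a relation, we obtain $\tau_n\le\tau_{jn}$ for all $j\in\N$.

For $w\colon A\to[0,\infty)$, let $g_w$ be the polynomial with coefficients $w$. The Gibbs variational principle says that, whenever $s$ is a sum of $n$ elements of the support of $w$,
\begin{equation}\label{gibbs}
\log\widehat{g_w^{\,n}}(s)=\log\sum_{x_1+\dots+x_n=s}\ \prod_{i=1}^n w(x_i)=\max_X\big\{H(X)+n\,\E\log w(X_1)\big\}.
\end{equation}
Here $X$ runs over the exchangeable relations with sum $s$; the maximizing distribution is proportional to $\prod w(x_i)$.

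We draw two consequences. First, let $g$ be real-valued with spectrum in $A$ and $\|g\|_2=1$, and take $w=|\hat g|$. Since $w^2$ is a probability distribution, $2\,\E\log w(X_1)\le-H(X_1)$. For even $n$ we get $\|g\|_n^n\le\widehat{g_w^{\,n}}(0)\le e^{n\tau_n/2}$. Applied to the real and imaginary parts of $f$, this gives
\begin{equation}\label{momtau}
\|f\|_n\le2e^{\tau_n/2}\|f\|_2\qquad(n\text{ even}).
\end{equation}
Second, let $Y$ be an exchangeable relation of length $t$ with marginal $\pi$, and take $w=\pi^{1/\rho}$. By (c), $\widehat{g_w^{\,t}}(s)\le\|g_w\|_t^t\le(2C_0\sqrt t)^t$. Hence \eqref{gibbs} gives
\begin{equation}\label{weak}
\frac1tH(Y)\le\Big(1-\frac1{2k}\Big)H(Y_1)+\log(2C_0\sqrt t).
\end{equation}

Now let $n_0=\lceil8\sqrt L\rceil$, choose $n\ge n_0$ maximizing $\tau_n-k\log n$, and write $\tau=\tau_n$. Every $m\le2n$ has a multiple in $[n,2n]$, so
\begin{equation}\label{stable}
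\tau_m\le\tau+k\qquad(1\le m\le2n).
\end{equation}
Let $X$ attain $\tau_n$. Put $H_0=0$ and
\[
H_j=H(X_1,\dots,X_j),\qquad h_j=H_j-H_{j-1},\qquad T_j=H_n-H_{n-j}.
\]
By exchangeability the $h_j$ are nonincreasing. With $h=h_1\le L$ we have $2H_n=n(h+\tau)$. Finally let $t=\lfloor n/(4\sqrt L)\rfloor$, so that $4t\sqrt L\le n\le8t\sqrt L$.

\medskip\noindent\emph{Step 1: the first coordinates are almost independent.}
Conditioning on $X_1,\dots,X_j$, with $j<n$, leaves an exchangeable relation of length $n-j$. We apply \eqref{stable} to it and average over the conditioning:
\[
(n-j)(h_{j+1}+\tau+k)\ge2(H_n-H_j)\ge n(h+\tau)-2jh .
\]
Since $\tau\ge0$, it follows that $h-h_{j+1}\le\frac j{n-j}h+k$. For $j\le2t$ the right side is at most $\sqrt L+k$. Therefore
\begin{equation}\label{first}
H_j=jh+O(t\sqrt L)\qquad(j\le2t).
\end{equation}

\medskip\noindent\emph{Step 2: the last coordinates carry entropy about $\tau$ each.}
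Let $1\le j<n$ and $S=X_1+\dots+X_j$. This sum is determined by the first $j$ coordinates, and also by the last $n-j$. Its entropy is thus at most their mutual information:
\[
H(S)\le H_j+H_{n-j}-H_n=H_j-T_j .
\]
Let $X',X''$ be conditionally independent copies of $(X_1,\dots,X_j)$ given $S$. Then $(X',-X'')$ is a relation of length $2j$ with entropy $2H_j-H(S)\ge H_j+T_j$. Its average marginal has entropy at most $h+\log2$. By \eqref{sym} and \eqref{stable},
\[
\eta_j:=H_j+T_j-j(h+\tau)\le j(k+1)\le2kn .
\]
But $\eta_j+\eta_{n-j}=2H_n-n(h+\tau)=0$. Hence $|\eta_j|\le2kn=O(t\sqrt L)$. Together with \eqref{first}, this gives
\begin{equation}\label{last}
T_j=j\tau+O(t\sqrt L)\qquad(1\le j\le2t).
\end{equation}
Since the $h_j$ are nonincreasing, we also obtain
\begin{equation}\label{lastone}
h_{n-t+1}\le\frac{H_{n-t}-H_{n-2t}}t=\frac{T_{2t}-T_t}t=\tau+O(\sqrt L).
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
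We condition on the first $n-t$ coordinates, apply \eqref{weak} to the remaining ones, and average:
\[
\frac{T_t}t\le\Big(1-\frac1{2k}\Big)h_{n-t+1}+\log(2C_0\sqrt n).
\]
By \eqref{last} and \eqref{lastone},
\[
\tau\le\Big(1-\frac1{2k}\Big)\tau+\frac12\log n+O(\sqrt L),
\]
that is, $\tau-k\log n\le C\sqrt L$. By the choice of $n$, we have $\tau_m\le k\log m+C\sqrt L$ for every $m\ge n_0$. It remains to use \eqref{momtau} with the least even integer $m\ge\max(u,n_0)$, which satisfies $m\le2un_0$.
\end{proof}

\section{A Euclidean substitute for the degree}\label{sec:euc}

We return to multi-indices. The first observation compares quasi-independence with rank.

\begin{lemma}\label{count}
Let $A$ be a finite set of multi-indices with entries in $\{0,\dots,M\}$, and let $Q\subset A$ be quasi-independent. Then $|Q|\log2\le\rk(A)\log(1+M|A|)$.
\end{lemma}

\begin{proof}
Some $\rk A$ coordinates determine every vector in the span of $A$. The $2^{|Q|}$ subset sums of $Q$ are distinct, and their coordinates lie in $\{0,\dots,M|A|\}$.
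\end{proof}

The multi-indices in a Rider set may be long and nearly parallel. The next result finds a linear image in which many of them have length about $1$, up to logarithms, and in which no direction is favoured. The determinant argument is a variant of the outlier removal of Dunagan and Vempala \cite{DuVe}. We write $|\cdot|$ for the Euclidean norm.

\begin{proposition}\label{position}
Let $J\subset\N\setminus\{1\}$ be $p$-Rider. Let $A\subset J$ have $N\ge4$ elements, all of height at most $M$, and put $\lambda=1+\log(1+N^2M^2)$. Then there are a subset $B\subset A$, a number $0<R\le CN^{1-1/k}$ and a linear map $U\colon\R^{(\N)}\to\R^d$ such that
\begin{itemize}
\item[(i)] $|U\alpha|\le1$ for all $\alpha\in B$;
\item[(ii)] $\sum_{\alpha\in B}|U\alpha|^2\ge N/(4\lambda^2)$;
\item[(iii)] $\sum_{\alpha\in B}\langle U\alpha,y\rangle^2\le R|y|^2$ for all $y\in\R^d$.
\end{itemize}
\end{proposition}

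\begin{proof}
Let $d=\rk A\le N$, and let $P$ be a projection onto $d$ coordinates that is injective on the span of $A$. Write $v_\alpha=P\alpha\in\mathbb Z^d$. For nonempty $B\subset A$ define
\[
\Sigma_B=\sum_{\alpha\in B}v_\alpha v_\alpha^{T},\qquad F(B)=\log\det(I+\Sigma_B).
\]
The eigenvalues of $\Sigma_B$ lie in $[0,N^2M^2]$. Moreover, $\det(I+\Sigma_B)$ is the sum of the Gram determinants of all subfamilies of $(v_\alpha)_{\alpha\in B}$, and each linearly independent subfamily contributes a positive integer. Hence
\begin{equation}\label{Fbounds}
\rk(B)\log2\le F(B)\le N\lambda .
\end{equation}

Choose a nonempty $B\subset A$ minimizing $\log F(B)-4\lambda|B|/N$, and write $F=F(B)$. Comparison with $A$ gives
\[
4\lambda\,\frac{N-|B|}N\le\log\frac{F(A)}{F}\le\log(2N\lambda)\le2\lambda ,
\]
so $|B|\ge N/2\ge2$. Comparison with $B\setminus\{\alpha\}$ gives $F(B\setminus\{\alpha\})\ge e^{-4\lambda/N}F$. Put $\ell_\alpha=v_\alpha^T(I+\Sigma_B)^{-1}v_\alpha$. The determinant formula for a rank one perturbation reads $F(B\setminus\{\alpha\})=F+\log(1-\ell_\alpha)$, and therefore
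\begin{equation}\label{lev1}
\ell_\alpha\le F-F(B\setminus\{\alpha\})\le\frac{4\lambda F}N\qquad(\alpha\in B).
\end{equation}
On the other hand, $\log(1+\mu)\le\frac\mu{1+\mu}\big(1+\log(1+\mu)\big)$ for $\mu\ge0$. Summing over the eigenvalues $\mu$ of $\Sigma_B$, we get
\begin{equation}\label{lev2}
\sum_{\alpha\in B}\ell_\alpha=\sum_\mu\frac\mu{1+\mu}\ge\frac F\lambda .
\end{equation}

Set $R=N/(4\lambda F)$ and $U=\sqrt R\,(I+\Sigma_B)^{-1/2}P$. Then $|U\alpha|^2=R\ell_\alpha$, so (i) and (ii) follow from \eqref{lev1} and \eqref{lev2}. Property (iii) holds because $\sum_{\alpha\in B}(U\alpha)(U\alpha)^T=R\,\Sigma_B(I+\Sigma_B)^{-1}$. Finally, \eqref{Fbounds}, Lemma~\ref{count} and Theorem~\ref{RP}(b) give
\[
\lambda F\ge\lambda\rk(B)\log2\ge(\log2)^2\,\delta\,(N/2)^{1/k}.
\]
This is the required bound for $R$.
\end{proof}

We shall differentiate by means of a standard consequence of Bernstein's inequality.

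\begin{lemma}\label{bernstein}
Let $K\ge1$ and $V\ge2$. If an entire function $\varphi$ satisfies $|\varphi|\le V$ on the closed unit disc and $|\varphi|\le K$ on $[-1,1]$, then $|\varphi'(0)|\le4K\lceil\log_2V\rceil$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $\varphi$ of degree $m=\lceil\log_2V\rceil$. By Cauchy's estimates, $|\varphi-P|\le V2^{-m}\le1$ on $[-\frac12,\frac12]$, so $|P|\le2K$ there. Bernstein's inequality at the midpoint of this interval gives $|P'(0)|\le2m\cdot2K$.
\end{proof}

\section{Random signs versus arbitrary signs}\label{sec:main}

We can now prove the main result. We denote by $(a_j^*)$ the decreasing rearrangement of $(|a_n|)$.

\begin{theorem}\label{main}
Let $1<p<2$ and let $J\subset\N$ be $p$-Rider. There is a constant $C$ such that, for every $M\ge1$, every Dirichlet polynomial $D=\sum a_nn^{-s}$ supported on elements of $J$ of height at most $M$ satisfies
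\begin{equation}\label{mainineq}
a_j^*\le C(\log2M)^2\,j^{-1/p}\,e^{C\sqrt{\log j}}\,\|D\|_\infty\qquad(j\ge1).
\end{equation}
Consequently, for every $q\in(p,2]$:
\begin{itemize}
\item[(1)] if $J$ is power-free, then $J$ is $q$-Sidon;
\item[(2)] for arbitrary $J$, there is $C(J,q)$ such that $\|(a_n)\|_{\ell_q}\le C(J,q)(\log\log x)^2\|D\|_\infty$ whenever $x\ge16$ and $D$ is supported on $J\cap[1,x]$.
\end{itemize}
\end{theorem}

The idea is to smooth $f$ with the Gaussian kernel of the Euclidean structure $U$, and to differentiate at each point $z$ in a direction $Y(z)$ adapted to the largest coefficients. By orthogonality this derivative is large on average. By Proposition~\ref{moments}, the frequencies seen in the direction $Y(z)$ are small, so the derivative cannot be much larger than $\|f\|_\infty$.

\begin{proof}
Statements (1) and (2) follow by summing the $q$th powers in \eqref{mainineq}; for (2) note that integers up to $x$ have height at most $\log_2x$.

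Removing the constant term at most doubles the norm and shifts the rearrangement by at most one place. So, to prove \eqref{mainineq}, we may assume that $1\notin J$. Let $f=\sum c_\alpha z^\alpha$ correspond to $D$, normalized by $\|f\|_\infty=1$. With $C_1$ from Proposition~\ref{moments}, put
\[
\omega(j)=j^{-1/p}e^{(C_1+1)\sqrt{\log j}},
\]
and choose $N$ maximizing $a_N^*/\omega(N)$. It suffices to prove that
\begin{equation}\label{target}
a_N^*\le C(\log2M)^2\omega(N).
\end{equation}
Since $0<a_N^*\le1$, we may assume that $N\ge4$. As $\omega(N)\ge1/N$, the choice of $N$ also gives
\begin{equation}\label{apriori}
a_j^*\le N\omega(j)\qquad(j\ge1).
\end{equation}

\medskip\noindent\emph{Step 1: the small coefficients.}
Let $N_1=N^\nu$, where $\nu$ is a positive integer to be fixed. Write $f=f_1+f_2$, where $f_1$ consists of the $N_1$ largest terms of $f$ (all of them, if there are fewer). Split $f_2$ into the blocks of terms whose places in the rearrangement lie in $(x,2x]$, for $x=N_1,2N_1,4N_1,\dots$. By Proposition~\ref{moments} and \eqref{apriori}, the $L_{N+1}$-norm of such a block is at most
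\[
(N+1)^{k/2}e^{C_1\sqrt{\log x}}\,x^{1/2}N\omega(x)\le CN^{k+1}x^{-1/(4k)} .
\]
Summing gives $\|f_2\|_{N+1}\le CN^{k+1-\nu/(4k)}$. We fix $\nu$, depending only on $J$ and $p$, so large that
\begin{equation}\label{tail}
\|f_2\|_{N+1}\le1 .
\end{equation}

\medskip\noindent\emph{Step 2: smoothing.}
Let $A$ be the set of multi-indices of the $N$ largest terms of $f_1$, and take $\lambda$, $B$, $R$ and $U$ from Proposition~\ref{position}. For $y\in\R^d$ let $\chi(y)$ be the point of $\T^\N$ such that $\chi(y)^\alpha=e^{i\langle U\alpha,y\rangle}$ for all $\alpha$. Let $\gamma$ be a standard Gaussian vector in $\R^d$. For a polynomial $g=\sum b_\alpha z^\alpha$ define
\[
\widetilde g(z,y)=\E\,g\big(z\chi(y+\gamma)\big)=\sum_\alpha b_\alpha z^\alpha e^{i\langle U\alpha,y\rangle-|U\alpha|^2/2}.
\]
Clearly $|\widetilde f|\le1$. Put $G(z)=\big(\E|f_2(z\chi(\gamma))|^{N+1}\big)^{1/(N+1)}$. Shifting the Gaussian density and using H\"older's inequality, we find
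\[
|\widetilde{f_2}(z,y)|=\Big|\E\Big[f_2\big(z\chi(\gamma)\big)\,e^{\langle y,\gamma\rangle-|y|^2/2}\Big]\Big|\le G(z)\,e^{|y|^2/(2N)} .
\]
By invariance of Haar measure and \eqref{tail}, $\|G\|_{N+1}\le1$. So the function $K=1+2G$ satisfies
\begin{equation}\label{Kbound}
\|K\|_2\le3,\qquad |\widetilde{f_1}(z,y)|\le K(z)\quad\text{for all $z$ and all }|y|\le\sqrt N .
\end{equation}

\medskip\noindent\emph{Step 3: the direction.}
Define
\[
Y(z)=\frac1{\sqrt R}\sum_{\alpha\in B}\re\Big(\frac{c_\alpha}{|c_\alpha|}z^\alpha\Big)U\alpha\ \in\R^d .
\]
Let $\xi\in\R^d$ be a unit vector. Then $\langle Y(z),\xi\rangle$ is the real part of a polynomial with at most $N$ terms and spectrum in $J$. By Proposition~\ref{position}(iii), this polynomial has $L_2$-norm at most $1$. Thus $|Y(z)|\le\sqrt N$ for all $z$, and Proposition~\ref{moments} gives
\[
\|\langle Y,\xi\rangle\|_u\le u^{k/2}e^{C_1\sqrt{\log N}}\qquad(u\ge2).
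\]
Let
\[
\sigma(z)=1+\max_\beta\frac{|\langle Y(z),U\beta\rangle|}{|U\beta|},
\]
where $\beta$ runs over those multi-indices in the spectrum of $f_1$ for which $U\beta\ne0$. There are at most $N_1$ of them. Taking $u=2\log N_1$, we obtain
\begin{equation}\label{sigma}
\|\sigma\|_2\le1+N_1^{1/u}u^{k/2}e^{C_1\sqrt{\log N}}\le C(\log N)^{k/2}e^{C_1\sqrt{\log N}} .
\end{equation}

\medskip\noindent\emph{Step 4: two estimates for one derivative.}
For each $z$ consider the entire function
\[
\varphi_z(w)=\sum_\beta c_\beta z^\beta\exp\Big(iw\frac{\langle U\beta,Y(z)\rangle}{\sigma(z)}-\frac{|U\beta|^2}2\Big),
\]
the sum being over the spectrum of $f_1$. For $|w|\le1$ each term has modulus at most $e^{|U\beta|-|U\beta|^2/2}\le2$, so $|\varphi_z(w)|\le2N_1$. For $w\in[-1,1]$ we have $\varphi_z(w)=\widetilde{f_1}(z,wY(z)/\sigma(z))$, so $|\varphi_z(w)|\le K(z)$ by \eqref{Kbound}. Lemma~\ref{bernstein} yields $|\varphi_z'(0)|\le CK(z)\log N$. By the Cauchy--Schwarz inequality, \eqref{Kbound} and \eqref{sigma},
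\begin{equation}\label{upper}
\Big|\int_{\T^\N}\sigma(z)\varphi_z'(0)\,dz\Big|\le C(\log N)^{1+k/2}e^{C_1\sqrt{\log N}} .
\end{equation}

This integral can be computed exactly. The multi-indices are nonzero and have nonnegative entries, so $\int z^\beta\re(\theta z^\alpha)\,dz$ equals $\bar\theta/2$ if $\beta=\alpha$, and $0$ otherwise. Hence
\[
\int_{\T^\N}\sigma(z)\varphi_z'(0)\,dz
=i\sum_\beta c_\beta e^{-|U\beta|^2/2}\int_{\T^\N}z^\beta\langle U\beta,Y(z)\rangle\,dz
=\frac i{2\sqrt R}\sum_{\alpha\in B}|c_\alpha|\,|U\alpha|^2e^{-|U\alpha|^2/2}.
\]
By Proposition~\ref{position}, the modulus of the last expression is at least
\[
\frac{a_N^*N}{16\lambda^2\sqrt R}\ge\frac{a_N^*N^{1/p}}{C\lambda^2}.
\]
We compare this with \eqref{upper} and use $\lambda\le C\log N\log2M$:
\[
a_N^*\le C(\log2M)^2N^{-1/p}(\log N)^{3+k/2}e^{C_1\sqrt{\log N}} .
\]
Since $(\log N)^{3+k/2}\le Ce^{\sqrt{\log N}}$, this proves \eqref{target}.
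\end{proof}

\section{The sharp exponent}

We now identify the exponent for every power-free set.

\begin{theorem}\label{exponent}
If $J\subset\N$ is power-free, then
\[
\sid(J)=\sidr(J)=\frac{2\dim J}{\dim J+1}.
\]
In particular, $J$ is $q$-Sidon for some $q<2$ if and only if $\dim J<\infty$.
\end{theorem}

\begin{proof}
None of the three quantities changes if we remove $1$ from $J$. The first equality follows from Theorem~\ref{main}(1) and the inequalities $\sidr(J)\le\sid(J)\le2$.

Let $1<p<2$, so that $p=2k/(k+1)$. If $J$ is $p$-Rider and has height at most $M$, then Theorem~\ref{RP}(b) and Lemma~\ref{count} give
\[
\delta|A|^{1/k}\log2\le\rk(A)\log(1+M|A|)
\]
for all finite $A\subset J$. Hence $\dim J\le k$. Conversely, if $\dim J<k$, then for some $\delta>0$ every finite $A\subset J$ has a linearly independent subset with at least $\delta|A|^{1/k}$ elements. Such a subset is quasi-independent, so $J$ is $p$-Rider by Theorem~\ref{RP}. This proves the second equality.
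\end{proof}

Suppose that the elements of $J$ have at most $m$ prime factors. Then a subset of rank $r$ involves between $r$ and $mr$ primes. So for infinite $J$ of bounded degree, $\dim J$ is Blei's combinatorial dimension, and we recover his formula \cite{Bl}.

Since $\dim(J_1\cup J_2)=\max(\dim J_1,\dim J_2)$, we obtain a counterpart, for exponents, of Drury's theorem on unions of Sidon sets.

\begin{corollary}
If $J_1,J_2\subset\N$ are power-free, then $\sid(J_1\cup J_2)=\max\big(\sid(J_1),\sid(J_2)\big)$.
\end{corollary}

Here is an example of unbounded degree. Attach distinct primes to the vertices of $\{0,1\}^{(\N)}$, the increasing union of the cubes $\{0,1\}^m$. For each face of one of these cubes, take the product of the primes at its vertices, and let $J$ be the set of all such products. The multi-indices coming from $\{0,1\}^m$ are the $3^m$ tensor products of the vectors $(1,0)$, $(0,1)$, $(1,1)$, and they have rank $2^m$. So $\dim J\ge\kappa:=\log_23$.

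Conversely, split a set $A$ of these tensors into three parts according to the first factor, with ranks $r_1\ge r_2\ge r_3$. Any two of the three vectors are independent, so $\rk A\ge r_1+r_2$. Induction on $m$ gives $|A|\le r_1^\kappa+2r_2^\kappa\le(r_1+r_2)^\kappa\le(\rk A)^\kappa$. Therefore
\[
\sid(J)=\frac{2\log3}{\log6}=1.226\ldots,
\]
whereas \eqref{LR} only gives $\sid(J)\le\log_23=1.584\ldots$

\section{Appendix: On the endpoint $\boldsymbol{q=p}$}

The purpose of this appendix is to show that the factor $e^{C\sqrt{\log j}}$ in \eqref{mainineq} cannot be replaced by a constant. We do not know its optimal size. The example combines a random set, as in \cite{BlKo}, with a chain of unitary matrices, as in \cite{BoHi,PeTe}. Our chain is the fast Walsh transform.

\begin{proposition}
For $4/3<p<3/2$ there is a set of square-free integers that is $p$-Rider but not $p$-Sidon.
\end{proposition}

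\begin{proof}
Here $2<k<3$, and constants depend only on $k$. Let $m$ be large, $n=2^m$ and $\theta=m^{(3-k)/2}n^{k-3}$. We claim that there is an $n\times n$ matrix $S$ with entries in $\{0,\pm1\}$ such that
\begin{itemize}
\item[(i)] each row has between $\theta n/2$ and $2\theta n$ nonzero entries, and $\|S\|\le C\sqrt{\theta n}$;
\item[(ii)] each submatrix with at most $r$ rows and $r$ columns has at most $C(\theta r^2+r^{k-1})$ nonzero entries.
\end{itemize}
Take independent symmetric entries, each nonzero with probability $\theta$. Seginer's theorem \cite{Se} bounds $\E\|S\|$ by a constant times the expected largest Euclidean norm of a row or column. Since $\theta n\ge n^{k-2}$, this and Chernoff's inequality give (i) with probability at least $1/2$.

For (ii) it suffices to consider $r\le n$. Put $b_r=\frac{12}{3-k}(\theta r^2+r^{k-1})$. The probability that some $r\times r$ submatrix has at least $b_r$ nonzero entries is at most $n^{2r}(e\theta r^2/b_r)^{b_r}$. If $r\le\sqrt n$, then $e\theta r^2/b_r\le n^{-(3-k)/3}$ and $b_r\ge12r/(3-k)$. If $r>\sqrt n$, then $e\theta r^2/b_r\le1/e$ and $b_r\ge rn^{(k-2)/2}$. In both cases the probability is at most $n^{-2r}$, and the claim follows.

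Index rows and columns by $\{0,1\}^m$. Let $W_i$ be the unitary matrix that acts as $\frac1{\sqrt2}\big(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\big)$ on the $i$th bit. Let $x$ be a vector of $n$ variables, and let $Z_0,\dots,Z_m$ be diagonal matrices of further variables $z_{i,v}$, all distinct. Define
\[
f=\mathbf 1^TZ_mW_m\cdots Z_1W_1Z_0Sx .
\]
Then $\|f\|_\infty\le n\|S\|\le C\sqrt{\theta n^3}$. The monomials of $f$ are
\[
x_t\prod_{i=0}^mz_{i,(v_1,\dots,v_i,u_{i+1},\dots,u_m)},\qquad t,u,v\in\{0,1\}^m,\quad S_{ut}\ne0 .
\]
They are square-free, their number $N$ lies between $\theta n^3/2$ and $2\theta n^3$, and their coefficients are $\pm n^{-1/2}$. Hence
\begin{equation}\label{gain}
\frac{\|\hat f\|_{\ell_p}}{\|f\|_\infty}=\frac{N^{1/p}n^{-1/2}}{\|f\|_\infty}\ge\frac{(\theta n^3)^{1/(2k)}}{C\sqrt n}=\frac{m^{(3-k)/(4k)}}C .
\end{equation}

Now let $A$ be a set of these monomials, of rank $r$. Looking only at the variables in $x$, in $Z_0$ or in $Z_m$, we see that each of $t,u,v$ takes at most $r$ values on $A$. By (ii),
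\begin{equation}\label{sparse}
|A|\le C(\theta r^3+r^k).
\end{equation}

For a second bound, let $A'$ be the set of pairs $(u,v)$ occurring in $A$. The exponents of the $z$-variables, as functions of $(u,v)\in\{0,1\}^{2m}$, span the same space as the Walsh characters supported in a window of $m$ consecutive bits. There are $n(1+m/2)$ such characters, so the orthogonal projection onto this space has constant diagonal $(1+m/2)/n$. Its principal submatrix on $A'$ has norm at most $1$ and rank at most $r$. Taking the trace gives $|A'|\le2rn/m$, and by (i)
\begin{equation}\label{dense}
|A|\le4\theta n^2r/m .
\end{equation}
Since
\[
\min\big(\theta r^3,\ \theta n^2r/m\big)\le\theta\,(r^3)^{(k-1)/2}(n^2r/m)^{(3-k)/2}=r^k,
\]
\eqref{sparse} and \eqref{dense} give $|A|\le Cr^k$, uniformly in $m$.

Finally, realize these polynomials, for all large $m$, on disjoint sets of primes, and let $J$ be the union of their supports. Ranks add over disjoint sets of primes, so $|A|\le C(\rk A)^k$ for all finite $A\subset J$. Thus $J$ is $p$-Rider by Theorem~\ref{RP}. By \eqref{gain} it is not $p$-Sidon.
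\end{proof}

\begin{thebibliography}{99}

\bibitem{BaKa} M.~Bateman and N.~H. Katz. New bounds on cap sets. \emph{J. Amer. Math. Soc.}, 25:585--613, 2012.

\bibitem{Ba17} F.~Bayart. Multiple summing maps: coordinatewise summability, inclusion theorems and $p$-Sidon sets. \emph{arXiv:1704.04437}, 2017.

\bibitem{Ba22} F.~Bayart. Summability of the coefficients of a multilinear form. \emph{J. Eur. Math. Soc.}, 24:1161--1188, 2022.

\bibitem{Bl} R.~C. Blei. Combinatorial dimension and certain norms in harmonic analysis. \emph{Amer. J. Math.}, 106:847--887, 1984.

\bibitem{BlKo} R.~C. Blei and T.~W. K\"orner. Combinatorial dimension and random sets. \emph{Israel J. Math.}, 47:65--74, 1984.

\bibitem{Blo} T.~F. Bloom. A quantitative improvement for Roth's theorem on arithmetic progressions. \emph{J. Lond. Math. Soc.}, 93:643--663, 2016.

\bibitem{BoHi} H.~F. Bohnenblust and E.~Hille. On the absolute convergence of Dirichlet series. \emph{Ann. of Math. (2)}, 32:600--622, 1931.

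\bibitem{CDS} D.~Carando, A.~Defant, and P.~Sevilla-Peris. Almost sure-sign convergence of Hardy-type Dirichlet series. \emph{arXiv:1412.5030}, 2014.

\bibitem{DuVe} J.~Dunagan and S.~Vempala. Optimal outlier removal in high-dimensional spaces. \emph{J. Comput. System Sci.}, 68:335--373, 2004.

\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao. On a conjecture of Marton. \emph{Ann. of Math. (2)}, 201:515--549, 2025.

\bibitem{Ha} P.~Hartman. On Dirichlet series involving random coefficients. \emph{Amer. J. Math.}, 61:955--964, 1939.

\bibitem{LLQR} P.~Lef\`evre, D.~Li, H.~Queff\'elec, and L.~Rodr\'{\i}guez-Piazza. Thin sets of integers in harmonic analysis and $p$-stable random Fourier series. \emph{arXiv:0902.2625}, 2009.

\bibitem{LeRo} P.~Lef\`evre and L.~Rodr\'{\i}guez-Piazza. $p$-Rider sets are $q$-Sidon sets. \emph{Proc. Amer. Math. Soc.}, 131:1829--1838, 2003.

\bibitem{LQR} D.~Li, H.~Queff\'elec, and L.~Rodr\'{\i}guez-Piazza. Some new thin sets of integers in harmonic analysis. \emph{J. Anal. Math.}, 86:105--138, 2002.

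\bibitem{PeTe} D.~M. Pellegrino and E.~V. Teixeira. Polynomial growth of complex polynomial Bohnenblust--Hille constants. \emph{arXiv:2608.16584}, 2026.

\bibitem{Ri} D.~Rider. Randomly continuous functions and Sidon sets. \emph{Duke Math. J.}, 42:759--764, 1975.

\bibitem{Ro} L.~Rodr\'{\i}guez-Piazza. Caract\'erisation des ensembles $p$-Sidon p.s. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 305:237--240, 1987.

\bibitem{Se} Y.~Seginer. The expected norm of random matrices. \emph{Combin. Probab. Comput.}, 9:149--166, 2000.

\bibitem{Ta} T.~Tao. Sumset and inverse sumset theory for Shannon entropy. \emph{Combin. Probab. Comput.}, 19:603--639, 2010.

\end{thebibliography}
\end{document}
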